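\documentclass[a4paper,12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Bond percolation on the cubic lattice has threshold below one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical probability of bond percolation on $\Z^3$ is at
most $0.3223$. The previous explicit bound was $2\sin(\pi/18)\approx0.3473$,
the threshold of the triangular lattice. We also show that $p_c(\Z^d)<1/d$ for
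every $d\geq3$, which answers the isotropic case of a question of Gomes,
Pereira and Sanchis. The proof rests on a new comparison between Bernoulli
clusters and the Fortuin--Kasteleyn clusters of the Ising model.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In bond percolation on $\Z^d$, each nearest-neighbour edge is open with
probability $p$, independently of the others. The open clusters are all finite
when $p$ is below a critical value $p_c(\Z^d)$, and an infinite one exists when
$p$ is above it. Kesten \cite{Kesten} proved that $p_c(\Z^2)=1/2$. No exact value
is known for $d\geq3$. Simulations give $p_c(\Z^3)\approx0.2488$ \cite{Wang}.

The rigorous upper bound for $d=3$ comes from the plane. Projecting $\Z^3$ along
a main diagonal gives the triangular lattice, whose threshold was found by
Wierman \cite{Wierman}. A cluster of the projected graph can be lifted back
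\cite{CR,BS}, and therefore
\begin{equation}\label{e:old}
  p_c(\Z^3)\leq 2\sin(\pi/18)=0.34729\ldots
\end{equation}
This bound is recorded in \cite{YW,GPS1}. Martineau and Severo \cite{MS} proved
that the inequality is strict, without an explicit gap. To our knowledge no
smaller numerical bound has been proved.

A natural target just beyond \eqref{e:old} is $1/3$. At $p=1/d$ a vertex has on
average two open edges, as it does in a spanning tree, and $1/d$ is the
threshold predicted by effective medium theory \cite{Kirk}. It is exact for
$d=1,2$. Gomes, Pereira and Sanchis \cite[Remark~6]{GPS2} asked whether the model
with parameter $p_i$ in the $i$th coordinate direction percolates whenever
$p_1+\dots+p_d>1$. In the isotropic case this asks whether
$p_c(\Z^d)\leq1/d$.

The goal of this paper is to settle that case. We shall show that
(i) $p_c(\Z^3)\leq0.3223$, and (ii) $p_c(\Z^d)<1/d$ for all $d\geq3$.
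Our main concern is (i), which is Theorem~\ref{th:main}. The cases $d\geq4$ of
(ii) are much easier and are treated in Theorem~\ref{th:high}. We do not
resolve the question of \cite{GPS2} for general anisotropic parameters.

We use no planar model. Instead we start from the Ising model, where infrared
bounds \cite{FSS} give an explicit coupling $K$ at which there is long-range
order. We use the recent sharpening of the infrared bound due to Qiu
\cite{Qiu}. By Fortuin's comparison inequality
\cite[Chapter~3]{Grimmett}, long-range order at coupling $K$ implies
percolation at $p=1-e^{-2K}$. For $d=3$ this only gives $p_c\leq0.370$. The
obstacle is that Fortuin's inequality treats every edge as though its
endpoints were already connected.

Our second main result, Theorem~\ref{th:comp}, is a sharper comparison, valid on
every graph of bounded degree. We explore the Fortuin--Kasteleyn (FK) cluster
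of a vertex a fraction of an edge at a time. The untested part of the
boundary of the cluster acts as a magnetic field on the unexplored vertices,
and we always test at a vertex where this field is largest. The field at that
vertex then bounds the field everywhere else, which limits the chance that the
test succeeds. We compare with Bernoulli percolation through the total effect of
all tests at a vertex, so that tests with a high chance of success are offset
by those with a low one.

Several ingredients come from earlier work. Splitting edges into parallel
copies is a familiar device in comparisons of thresholds; see for example
\cite{GPS1}. Our bound on the magnetization is of Bethe type, in the spirit of
Krinsky \cite{Krinsky}. We derive it from a telescoping product like that of
Weitz \cite{Weitz} and an inequality of Ding, Song and Sun \cite{DSS}. The
coupling by exponential thresholds is Sellke's construction for epidemics
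\cite{Sellke}.

We mention the other known upper bounds. As $d\to\infty$ one has
$2d\,p_c(\Z^d)\to1$ \cite{KestenHigh}, and the lace expansion gives very accurate
bounds for $d\geq11$ \cite{FH}. For intermediate dimensions, tables of bounds are
given by Gomes, Pereira and Sanchis \cite{GPS1} and by Jiang and Lang \cite{JL}.
The tabulated values fall below $1/d$ from $d=6$ onwards. Our bounds improve
them for every $3\leq d\leq10$.

Section~\ref{sec:back} defines the models, states the main theorem and lists
the results that we quote. Section~\ref{sec:comp} proves the comparison.
In Section~\ref{sec:proof} we combine it with the infrared bound to prove the main
theorem, and Section~\ref{sec:high} treats higher dimensions.

\section{Background and Main Result}\label{sec:back}

\subsection{Definitions and Overview}

Let $G=(V,E)$ be a graph with a distinguished vertex $o$, which is the origin
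when $G$ is a lattice or a torus. Given a set of open edges, $C_o$ denotes the
vertex set of the open cluster of $o$.

\begin{defi}[Percolation]
Under $\P_p$ the edges are open independently with probability $p$. For
$G=\Z^d$ we set $\theta_d(p):=\P_p[|C_o|=\infty]$ and
$p_c(\Z^d):=\inf\{p:\theta_d(p)>0\}$.
\end{defi}

\begin{defi}[Ising model]
Let $G$ be finite. The Ising model with coupling $K>0$ and field $h:V\to\R$ gives
$\sigma\in\{-1,1\}^V$ probability proportional to
\[
  \exp\Big(K\sum_{uv\in E}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big).
\]
We write $\langle\cdot\rangle_h$ for its expectation, omitting the subscript
when $h=0$. On a multigraph, the couplings of parallel edges add up.
\end{defi}

\begin{defi}[FK model]
The FK model with coupling $K$ on a finite multigraph gives a set $\omega$ of open
edges probability proportional to $2^{c(\omega)}(e^{2K}-1)^{|\omega|}$, where
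$c(\omega)$ is the number of clusters.
\end{defi}

\begin{defi}[Watson's integral]
For $d\geq3$ let
\[
  \lambda(k):=2\sum_{i=1}^d(1-\cos k_i),\qquad
  W_d:=\int_{[-\pi,\pi]^d}\frac{2d}{\lambda(k)}\,\frac{\dd k}{(2\pi)^d}.
\]
\end{defi}

This is the expected number of visits of simple random walk to its starting
point. Watson \cite{Watson} evaluated $W_3=1.51638\ldots$ in closed form.

\subsection{Main Theorem}

\begin{theorem}[Main Theorem]\label{th:main}
Bond percolation on the cubic lattice satisfies
\[
  p_c(\Z^3)\leq0.3223<\frac13 .
\]
\end{theorem}

\begin{remark}
The only numerical inputs are the value of $W_3$ and a few values of elementary
functions. They are listed in Section~\ref{ss:numbers} and can be checked on a
calculator.
\end{remark}

\subsection{Standard Tools}\label{ss:tools}

\paragraph{The Edwards--Sokal coupling.}
Sample $\sigma$ from the Ising model with zero field. Then open each edge whose
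endpoints have equal spins with probability $1-e^{-2K}$, independently. The
result is the FK model, and $\langle\sigma_u\sigma_v\rangle$ is the probability
that $u$ and $v$ lie in the same cluster \cite[Section~1.4]{Grimmett}.

\paragraph{Conditioning.}
Given that certain edges are open and certain others are closed, the remaining
edges follow the FK model on the multigraph obtained by contracting the former
and deleting the latter \cite[Theorem~3.1]{Grimmett}.

\paragraph{Correlation inequalities.}
By the FKG inequality, $\langle\sigma_v\rangle_h$ is nondecreasing in each
coordinate of $h$. In particular it is nonnegative when $h\geq0$. We also use the
theorem of Ding, Song and Sun \cite[Theorem~1.1]{DSS}: on any finite graph, for
all $h:V\to[0,\infty)$, $g:V\to\R$ and $v\in V$,
\begin{equation}\label{e:DSS}
  \langle\sigma_v\rangle_{h+g}+\langle\sigma_v\rangle_{h-g}
  \leq2\langle\sigma_v\rangle_h .
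\end{equation}
They write this as
$\langle\sigma_v\rangle_{g+h}-\langle\sigma_v\rangle_{g-h}
\leq\langle\sigma_v\rangle_{h}-\langle\sigma_v\rangle_{-h}$,
which is equivalent by spin-flip symmetry.

\section{Comparison of FK and Bernoulli clusters}\label{sec:comp}

\subsection{Notation}

In this section $G=(V,E)$ is a finite simple graph with degrees at most $\Delta$.
The set of neighbours of $v$ is $N(v)$. We fix $K>0$ and an integer $n\geq1$,
and put
\[
  t:=\tanh K,\qquad\delta:=K/n .
\]
When a field $h$ has been specified and $v\in U\subset V$, we write $m_v^U$ for the
mean of $\sigma_v$ in the Ising model on the subgraph induced by $U$, with
coupling $K$ and field $h|_U$.

\begin{defi}[Admissibility]
A number $\varphi\in[0,K]$ is \emph{admissible at level} $s\geq0$ if, for all
$i\in\{0,\dots,\Delta-1\}$,
\begin{equation}\label{e:adm}
  \artanh\Big(t\tanh\big(\min(s,iK)+(\Delta-1-i)\varphi\big)\Big)\leq\varphi .
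\end{equation}
\end{defi}

The value $\varphi=K$ is admissible at every level, since $\artanh t=K$. An
admissible number will bound the influence of one unexplored vertex on another
when no field exceeds $s$.

\subsection{Statement of the comparison result}

\begin{theorem}[Comparison]\label{th:comp}
Let $\varphi_1\leq\dots\leq\varphi_{n\Delta}$ be such that $\varphi_\ell$ is
admissible at level $\ell\delta$. For $1\leq j\leq\Delta$ define
\begin{equation}\label{e:M}
  M_j:=\frac1{jK}\int_0^{jK}
  \tanh\big(x+(\Delta-j)\varphi_{\lceil x/\delta\rceil}\big)\dd x,
\end{equation}
and set $J:=K(1+\max_jM_j)$. Then the cluster $C_o$ in the FK model with coupling
$K$ is stochastically dominated by the cluster $C_o$ in Bernoulli percolation
with parameter $1-e^{-J}$.
\end{theorem}

\begin{remark}
The trivial estimate $M_j\leq1$ gives the parameter $1-e^{-2K}$ of Fortuin's
inequality. That inequality compares whole edge configurations, whereas
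Theorem~\ref{th:comp} compares only the vertex set of one cluster.
\end{remark}

\subsection{Proof of Theorem \ref{th:comp}}

We first bound the magnetization outside an explored set. We then define the
exploration and estimate the effect of each test. Finally we couple the
exploration with Bernoulli percolation.

\subsubsection{The magnetization outside the explored set}

\begin{lemma}\label{lem:cavity}
Let $h\geq0$ and $w\in U\subset V$. Then
\[
  m_w^U\leq\tanh\Big(h_w+\sum_{v\in N(w)\cap U}
  \artanh\big(t\,m_v^{U\setminus\{w\}}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be the neighbours of $w$ in $U$. For $0\leq r\leq k$ let $g_r$
equal $K$ on $\{v_1,\dots,v_r\}$ and $0$ elsewhere. In this proof, expectations
refer to the graph induced by $U\setminus\{w\}$, and $Z(g)$ is its partition
function with field $h+g$. Conditioning on $\sigma_w$ gives
$m_w^U=\tanh(h_w+H)$, where $e^{2H}=Z(g_k)/Z(-g_k)$.

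Since $e^{\pm K\sigma}=(1\pm t\sigma)\cosh K$ for $\sigma\in\{-1,1\}$, adding the
fields one at a time yields
\[
  e^{2H}=\prod_{r=1}^k\frac{1+ta_r}{1-tb_r},\qquad
  a_r:=\langle\sigma_{v_r}\rangle_{h+g_{r-1}},\quad
  b_r:=\langle\sigma_{v_r}\rangle_{h-g_{r-1}} .
\]
Fix $r$. Put $\mu:=\langle\sigma_{v_r}\rangle_h=m_{v_r}^{U\setminus\{w\}}$ and
$\varepsilon:=a_r-\mu$. Both are nonnegative, and \eqref{e:DSS} gives
$b_r\leq\mu-\varepsilon$. Hence
\[
  \frac{1+ta_r}{1-tb_r}
  \leq\frac{1+t\mu+t\varepsilon}{1-t\mu+t\varepsilon}
  \leq\frac{1+t\mu}{1-t\mu}=e^{2\artanh(t\mu)} .
\]
Multiplying over $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mag}
Let $D\subset V$, $U_0:=V\setminus D$ and $i(v):=|N(v)\cap D|$. Suppose that
$0\leq h_v\leq\min(s,i(v)K)$ for all $v\in U_0$, and that $\varphi$ is admissible at
level $s$. Then for all $w\in U_0$,
\[
  m_w^{U_0}\leq\tanh\big(h_w+(\Delta-i(w))\varphi\big).
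\]
\end{lemma}

\begin{proof}
We claim that if $v\in U\subset U_0$ and $v$ has a neighbour in $U_0\setminus U$,
then
\begin{equation}\label{e:claim}
  \artanh(t\,m_v^U)\leq\varphi .
\end{equation}
We use induction on $|U|$. The vertex $v$ has at most $\Delta-1-i(v)$ neighbours
in $U$, and none if $|U|=1$. Each of them is adjacent to $v$, so it satisfies the
hypothesis of the claim for the smaller set $U\setminus\{v\}$. By
Lemma~\ref{lem:cavity} and the induction hypothesis,
\[
  m_v^U\leq\tanh\big(\min(s,i(v)K)+(\Delta-1-i(v))\varphi\big).
\]
Now \eqref{e:adm} with $i=i(v)$ gives \eqref{e:claim}.

The vertex $w$ has at most $\Delta-i(w)$ neighbours in $U_0$, and \eqref{e:claim}
applies to each of them with $U=U_0\setminus\{w\}$. One more use of
Lemma~\ref{lem:cavity} finishes the proof.
\end{proof}

\subsubsection{The exploration}

Replace every edge of $G$ by $n$ parallel edges, which we call \emph{strands}, and
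consider the FK model with coupling $\delta$ on this multigraph. Declare an edge
of $G$ open if at least one of its strands is open. The nonempty sets of strands
of an edge have total weight $(e^{2\delta})^n-1=e^{2K}-1$. So this produces the FK
model on $G$ with coupling $K$, and the two models have the same clusters.

We reveal $C_o$ by growing a set $D$, starting from $D=\{o\}$. A strand is
\emph{pending} at $v\notin D$ if it joins $v$ to $D$ and has not been tested. Let
$\ell(v)$ be the number of strands pending at $v$. One step is as follows, with
ties broken by a fixed ordering.
\begin{quote}
Choose $w\notin D$ for which $\ell(w)$ is largest. Test one strand pending at $w$.
If it is open, add $w$ to $D$.
\end{quote}
We call this a test \emph{at $w$}. The exploration stops when no strand is
pending, and then $D=C_o$.

The \emph{hazard} of a test is the number $a$ such that, given the outcomes of all
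earlier tests, the strand is closed with probability $e^{-a}$. For
$1\leq j\leq\Delta$ and $1\leq\ell\leq nj$ define
\[
  A(j,\ell):=\int_{(\ell-1)\delta}^{\ell\delta}
  \Big(1+\tanh\big(x+(\Delta-j)\varphi_\ell\big)\Big)\dd x .
\]

\begin{lemma}[Hazard of one test]\label{lem:one}
A test at $w$, made when $|N(w)\cap D|=j$ and $\ell(w)=\ell$, has hazard at most
$A(j,\ell)$.
\end{lemma}

\begin{proof}
Condition on the earlier tests. The strands found open connect $D$, so the
untested strands follow the FK model on the multigraph in which $D$ is a single
vertex and the strands found closed are deleted. No strand with both ends in
$U_0:=V\setminus D$ has been tested.

Apply the Edwards--Sokal coupling to this multigraph. By symmetry we may fix the
spin of $D$ to be $+1$. The spins on $U_0$ then follow the Ising model with
coupling $K$ and field $h_v=\ell(v)\delta$. Write $m_w^{U_0}=\tanh z$. The tested
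strand is open with probability $1-e^{-2\delta}$ if $\sigma_w=1$, and is closed
otherwise. So it is closed with probability
\[
  1-(1-e^{-2\delta})\frac{1+\tanh z}2
  =e^{-\delta}\frac{\cosh(z-\delta)}{\cosh z}
  =\exp\Big(-\int_{z-\delta}^z(1+\tanh y)\dd y\Big).
\]
The hazard is therefore the last integral, which increases with $z$.

By the choice of $w$ we have $h_v\leq\ell\delta$ for every $v\in U_0$. Also
$h_v\leq|N(v)\cap D|K$, because each edge has $n$ strands. Lemma~\ref{lem:mag}
with $s=\ell\delta$ gives $z\leq\ell\delta+(\Delta-j)\varphi_\ell$, as required.
\end{proof}

\begin{lemma}[Total hazard at a vertex]\label{lem:total}
Consider a test at $w$, made when $|N(w)\cap D|=j$. The hazards of all tests at $w$
up to and including this one sum to at most $jJ$.
\end{lemma}

\begin{proof}
Since $\varphi_\ell\leq\varphi_{\ell+n}\leq K$, for $j'<\Delta$ and $\ell\leq nj'$
we have
\[
  x+(\Delta-j')\varphi_\ell\leq x+K+(\Delta-j'-1)\varphi_{\ell+n}.
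\]
As $K=n\delta$, it follows that
\begin{equation}\label{e:shift}
  A(j',\ell)\leq A(j'+1,\ell+n).
\end{equation}
Suppose that the present test is the $R$th at $w$, so $R\leq nj$. For $r\leq R$, let
$j_r\leq j$ be the value of $|N(w)\cap D|$ at the $r$th test. At that time $nj_r$
strands joined $w$ to $D$, and exactly $r-1$ of them had been tested. By
Lemma~\ref{lem:one} and $j-j_r$ applications of \eqref{e:shift}, the $r$th test
has hazard at most
\[
  A(j_r,nj_r-r+1)\leq A(j,nj-r+1).
\]
Summing over $r$, the total hazard is at most
\[
  \sum_{\ell=1}^{nj}A(j,\ell)=jK(1+M_j)\leq jJ. \qedhere
\]
\end{proof}

\subsubsection{The coupling}

Let $(\xi_w)_{w\in V}$ be independent exponential random variables with mean one.
We use them to generate the outcomes of the tests. The location and the hazard
of each test are determined by the earlier outcomes. Declare a test at $w$ open
if $\xi_w$ is at most the sum of the hazards of the tests at $w$ so far, including
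the present one.

Given the earlier outcomes, all that is known about $\xi_w$ is that it exceeds
the sum of the earlier hazards at $w$. By lack of memory, a test with hazard $a$
is then closed with probability $e^{-a}$. So this rule reproduces the law of the
exploration, and the final set $D$ has the law of the FK cluster of $o$.
By Lemma~\ref{lem:total}, at the moment when $w$ is added to $D$,
\begin{equation}\label{e:join}
  \xi_w\leq J\,|N(w)\cap D| .
\end{equation}

Now use the same variables and the same rule for a second exploration, on $G$
itself. It tests edges from the current cluster to vertices outside it, in a
fixed order, and gives every test hazard $J$. Its final set $B$ has the law of the
cluster of $o$ in Bernoulli percolation with parameter $1-e^{-J}$. Each vertex
$w\notin B$ has had exactly $|N(w)\cap B|$ tests, all closed. Hence, almost surely,
\begin{equation}\label{e:out}
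  \xi_w>J\,|N(w)\cap B|\qquad\text{for all }w\notin B .
\end{equation}
Initially $D=\{o\}\subset B$. If $D\subset B$ and $w$ is added to $D$, then
\eqref{e:join} and \eqref{e:out} force $w\in B$. Thus $D\subset B$ throughout, which
proves Theorem~\ref{th:comp}. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We apply Theorem~\ref{th:comp} on the torus $\T_L:=(\Z/L\Z)^d$, where $d\geq3$ and
$L\geq4$ is even, so that $\Delta=2d$.

\subsection{The infrared bound}

For the zero-field Ising model on $\T_L$ and $k\in(2\pi/L)\T_L$, put
\[
  \widehat G_L(k):=\sum_{x\in\T_L}e^{ik\cdot x}\langle\sigma_o\sigma_x\rangle .
\]
The key inequality \eqref{e:qiu} below, and its proof by rotating the spins, are
due to Qiu \cite[Proposition~6.1]{Qiu}. We claim no novelty for the next lemma.
We include its proof so that all the constants can be checked.

\begin{lemma}[Infrared bound]\label{lem:IR}
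For all $k\neq0$,
\[
  \lambda(k)\widehat G_L(k)\leq\frac{4d}{(d-1)(e^{4K}-1)} .
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,\pi/4)$ with $\cos2\alpha=e^{-2K}$. For
$a:\T_L\to\R/2\pi\Z$ define
\[
  Z(a):=\sum_\sigma\prod_{xy\in E}
  \cos\big((\alpha\sigma_x+a_x)-(\alpha\sigma_y+a_y)\big).
\]
When $a$ is constant, an edge has weight $1$ if its spins agree and $e^{-2K}$
otherwise. These are the Ising weights.

We first show that $Z(a)\leq Z(0)$. Let $\vartheta$ be a reflection in a pair of
opposite coordinate hyperplanes that bisect edges, and let $\T^+$ and $\T^-$ be the
two halves that it exchanges. On each edge joining the halves, expand
$\cos(u-v)=\cos u\cos v+\sin u\sin v$. This gives
\[
  Z(a)=\sum_\eta F_\eta\big(a|_{\T^+}\big)\,
  F_\eta\big((a\circ\vartheta)|_{\T^+}\big),
\]
where $\eta$ chooses sine or cosine for each such edge and the functions $F_\eta$
are real. Let $a^\pm$ be the $\vartheta$-invariant function that agrees with $a$ on
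$\T^\pm$. By the Cauchy--Schwarz inequality, $Z(a)^2\leq Z(a^+)Z(a^-)$.

Among the maximizers of $|Z|$, take one with the smallest number $\nu(a)$ of edges
$xy$ such that $a_x\neq a_y$. If $\nu(a)>0$, choose $\vartheta$ so that one of these
edges joins the halves. Then $a^+$ and $a^-$ are both maximizers, while
$\nu(a^+)+\nu(a^-)<2\nu(a)$. This is a contradiction. So a constant function
maximizes $|Z|$, and $Z(a)\leq Z(0)$.

Next, orient the edges and write $\nabla_ef:=f_x-f_y$ for $e=(x,y)$. Put
$\tau:=\tan2\alpha$, so that $\tau^2=e^{4K}-1$ and
$\tan(\alpha\nabla_e\sigma)=\frac\tau2\nabla_e\sigma$. For $f:\T_L\to\R$,
\[
  1\geq\frac{Z(\varepsilon f)}{Z(0)}
  =\Big\langle\prod_e\Big(\cos(\varepsilon\nabla_ef)
  -\frac\tau2\nabla_e\sigma\,\sin(\varepsilon\nabla_ef)\Big)\Big\rangle .
\]
The term of order $\varepsilon$ vanishes by spin-flip symmetry. The term of order
$\varepsilon^2$ is therefore nonpositive:
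\[
  \frac{\tau^2}8\sum_{e\neq e'}\nabla_ef\,\nabla_{e'}f\,
  \langle\nabla_e\sigma\,\nabla_{e'}\sigma\rangle
  \leq\frac12\sum_e(\nabla_ef)^2 ,
\]
where the first sum is over ordered pairs. The quantity
$\gamma:=\langle(\nabla_e\sigma)^2\rangle$ does not depend on $e$. Adding the
diagonal terms gives
\begin{equation}\label{e:qiu}
  \Big\langle\Big(\sum_e\nabla_ef\,\nabla_e\sigma\Big)^2\Big\rangle
  \leq Q\sum_e(\nabla_ef)^2,\qquad Q:=\frac4{\tau^2}+\gamma .
\end{equation}

Apply \eqref{e:qiu} to $\cos(k\cdot x)$ and $\sin(k\cdot x)$ and add the results.
This gives $\lambda(k)^2\widehat G_L(k)\leq Q\lambda(k)$, so
$\lambda(k)\widehat G_L(k)\leq Q$ for every $k$. By Parseval's identity,
\[
  d\gamma=L^{-d}\sum_k\lambda(k)\widehat G_L(k)\leq Q .
\]
Hence $Q\leq4/\tau^2+Q/d$, that is, $Q\leq4d/((d-1)\tau^2)$.
\end{proof}

\subsection{A criterion for percolation}

\begin{lemma}\label{lem:crit}
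Let $d\geq3$, and suppose that
\begin{equation}\label{e:order}
  e^{4K}>1+\frac{2W_d}{d-1}.
\end{equation}
If $J$ is given by Theorem~\ref{th:comp} with $\Delta=2d$, then
$\theta_d(1-e^{-J})>0$.
\end{lemma}

\begin{proof}
We have $L^{-d}\sum_k\widehat G_L(k)=\langle\sigma_o^2\rangle=1$. Since $d\geq3$, the
Riemann sums $L^{-d}\sum_{k\neq0}1/\lambda(k)$ converge to $W_d/(2d)$. By
Lemma~\ref{lem:IR} and \eqref{e:order},
\[
  \liminf_{L\to\infty}L^{-d}\widehat G_L(0)
  \geq\rho:=1-\frac{2W_d}{(d-1)(e^{4K}-1)}>0 .
\]
By the Edwards--Sokal coupling, $\widehat G_L(0)$ is the mean size of the FK
cluster of $o$ in $\T_L$. Put $p:=1-e^{-J}$. Theorem~\ref{th:comp} gives, for every
$r\geq1$,
\[
  L^{-d}\widehat G_L(0)\leq L^{-d}\,\E_p^{\T_L}|C_o|
  \leq rL^{-d}+\P_p^{\T_L}[|C_o|>r].
\]
The last event depends only on edges within distance $r$ of $o$. For large $L$ it
thus has the same probability on $\T_L$ as on $\Z^d$. Letting $L\to\infty$ and then
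$r\to\infty$, we obtain $\theta_d(p)\geq\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:numbers}

\begin{proof}
Take $d=3$, $\Delta=6$, $K=0.2308$ and $n=2$. Then $\delta=0.1154$ and $t<0.2268$.
Condition \eqref{e:order} holds because $e^{4K}>2.517>1+W_3$. We choose
\begin{gather*}
  \varphi_1=0.132,\qquad\varphi_2=\varphi_3=0.162,\qquad
  \varphi_4=\varphi_5=0.173,\\
  \varphi_6=\varphi_7=0.180,\qquad\varphi_8=\dots=\varphi_{12}=K .
\end{gather*}

We first check admissibility, which is automatic for $\ell\geq8$. Let $\ell\leq7$
and $k:=\lfloor\ell/2\rfloor$. Since $\delta\leq\varphi_\ell\leq K=2\delta$, the
function
\[
  i\mapsto\min(\ell\delta,iK)+(5-i)\varphi_\ell
\]
is nondecreasing up to $i=k$ and nonincreasing afterwards. Its maximum is
$X:=kK+(5-k)\varphi_\ell$. The last two columns below are upper bounds, and they
verify \eqref{e:adm}.
\[
\begin{array}{c|c|c|c|c}
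  \ell&\varphi_\ell&X&\tanh X&\artanh(t\tanh X)\\\hline
  1&0.132&0.6600&0.5784&0.13195\\
  2,3&0.162&0.8788&0.7059&0.16150\\
  4,5&0.173&0.9806&0.7534&0.17260\\
  6,7&0.180&1.0524&0.7828&0.17950
\end{array}
\]

Next we show that $M_j\leq0.685$ for all $j$. The function $\tanh$ is concave on
$[0,\infty)$. For $j=1,2$ we apply Jensen's inequality on each interval of length
$\delta$ in \eqref{e:M}, which gives
\[
  M_j\leq\frac1{2j}\sum_{\ell=1}^{2j}
  \tanh\big((\ell-\tfrac12)\delta+(6-j)\varphi_\ell\big).
\]
Thus
\begin{align*}
  M_1&\leq\tfrac12(\tanh0.7177+\tanh0.9831)\\
     &\leq\tfrac12(0.6155+0.7545)=0.685,\\
  M_2&\leq\tfrac14(\tanh0.5857+\tanh0.8211+\tanh0.9365+\tanh1.0959)\\
     &\leq\tfrac14(0.5268+0.6757+0.7337+0.7991)<0.685 .
\end{align*}
For $j\geq3$ we apply Jensen's inequality to the whole integral:
\[
  M_j\leq\tanh\Big(\frac{jK}2+\frac{6-j}{2j}\sum_{\ell=1}^{2j}\varphi_\ell\Big).
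\]
For $j=3,4,5,6$ the argument of $\tanh$ equals $0.8372$, $0.8098$, $0.76244$ and
$0.6924$ respectively. Hence $M_j\leq\tanh0.8372<0.6844$ in these cases.

It follows that $J\leq0.2308\times1.685<0.3889$, and so $1-e^{-J}<0.3223$.
Lemma~\ref{lem:crit} gives $\theta_3(0.3223)>0$.
\end{proof}

\section{Higher dimensions}\label{sec:high}

For $d\geq4$ the simplest case of Theorem~\ref{th:comp} already takes us below
$1/d$.

\begin{theorem}\label{th:high}
Let $d\geq3$ and $y>1+2W_d/(d-1)$. Then
\begin{equation}\label{e:high}
  p_c(\Z^d)\leq\frac{1-y^{-1/2}}{1+y^{-d}} .
\end{equation}
Moreover, $p_c(\Z^d)<1/d$ for every $d\geq3$.
\end{theorem}

\begin{proof}
Define $K$ by $e^{4K}=y$. Take $n=1$ and $\varphi_\ell=K$ for all $\ell$. Then $M_j$
is the average of $\tanh$ over $[(2d-j)K,2dK]$, which is largest for $j=1$. Hence
\[
  1-e^{-J}=1-e^{-K}\frac{\cosh((2d-1)K)}{\cosh(2dK)}
  =\frac{1-e^{-2K}}{1+e^{-4dK}},
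\]
and \eqref{e:high} follows from Lemma~\ref{lem:crit}.

For the second assertion, the case $d=3$ is Theorem~\ref{th:main}. For
$4\leq d\leq10$ we use the known values of $W_d$ (see \cite{Montroll,HS}). The
table lists a strict upper bound $w_d$ for $W_d$, and the value of
\eqref{e:high} at $y=1+2w_d/(d-1)$, rounded up. Each of these values is less
than $1/d$. The last row is the better of the bounds tabulated in \cite{GPS1}
and \cite{JL}.
\[
\begin{array}{c|ccccccc}
  d&4&5&6&7&8&9&10\\\hline
  w_d&1.240&1.157&1.117&1.094&1.079&1.068&1.060\\
  \eqref{e:high}&0.2387&0.1852&0.1521&0.1294&0.1127&0.0998&0.0896\\
  \text{earlier}&0.2788&0.2032&0.1620&0.1367&0.1189&0.1055&0.0950
\end{array}
\]

Now let $d\geq11$. If $\Theta$ is uniform on $[-\pi,\pi]$, then
\[
  W_d=\int_0^\infty e^{-s}\big(\E\,e^{(s/d)\cos\Theta}\big)^d\dd s .
\]
By Jensen's inequality the integrand is nonincreasing in $d$, so
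$W_d\leq W_{10}<1.1$. Take $y=e^{2.2/d}$. Then
\[
  (d-1)(y-1)\geq2.2\Big(1-\frac1d\Big)\Big(1+\frac{1.1}d\Big)\geq2.2>2W_d ,
\]
so \eqref{e:high} applies. Since $e^{-2.2}>0.11$, it gives
\[
  p_c(\Z^d)\leq\frac{1.1}{(1+e^{-2.2})\,d}<\frac1d. \qedhere
\]
\end{proof}

\begin{remark}
For $d=3$ the best value of \eqref{e:high} is about $0.3478$, which is slightly
worse than \eqref{e:old}. The gain in Theorem~\ref{th:main} comes from the order of
the tests, which lets us use the smaller numbers $\varphi_\ell$ in place of $K$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} I. Benjamini and O. Schramm. Percolation beyond $\Z^d$, many
questions and a few answers. \emph{Electron. Commun. Probab.} 1 (1996), 71--82.

\bibitem{CR} M. Campanino and L. Russo. An upper bound on the critical
percolation probability for the three-dimensional cubic lattice.
\emph{Ann. Probab.} 13 (1985), 478--491.

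\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising
models with external fields. \emph{Probab. Theory Related Fields} 186 (2023),
477--492.

\bibitem{FH} R. Fitzner and R. van der Hofstad. Mean-field behavior for
nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22 (2017),
no.~43.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer. Infrared bounds, phase
transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50
(1976), 79--95.

\bibitem{GPS2} P. A. Gomes, A. Pereira and R. Sanchis. Anisotropic non-oriented
bond percolation in high dimensions. arXiv:2106.09083.

\bibitem{GPS1} P. A. Gomes, A. Pereira and R. Sanchis. Upper bounds for critical
probabilities in Bernoulli percolation models. arXiv:2106.10388.

\bibitem{Grimmett} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{HS} T. Hara and G. Slade. The lace expansion for self-avoiding walk in
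five or more dimensions. \emph{Rev. Math. Phys.} 4 (1992), 235--327.

\bibitem{JL} J. Jiang and S. Lang. Coexistence of infinite clusters for
percolation and Ising model on $\Z^d$. arXiv:2609.29806.

\bibitem{Kesten} H. Kesten. The critical probability of bond percolation on the
square lattice equals $1/2$. \emph{Comm. Math. Phys.} 74 (1980), 41--59.

\bibitem{KestenHigh} H. Kesten. Asymptotics in high dimensions for percolation.
In \emph{Disorder in Physical Systems}, Oxford University Press, 1990, 219--240.

\bibitem{Kirk} S. Kirkpatrick. Percolation and conduction.
\emph{Rev. Mod. Phys.} 45 (1973), 574--588.

\bibitem{Krinsky} S. Krinsky. \emph{Phys. Rev. B} 11 (1975), 1970.

\bibitem{MS} S. Martineau and F. Severo. Strict monotonicity of percolation
thresholds under covering maps. \emph{Ann. Probab.} 47 (2019), 4116--4136.

\bibitem{Montroll} E. W. Montroll. Random walks in multidimensional spaces,
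especially on periodic lattices. \emph{J. Soc. Indust. Appl. Math.} 4 (1956),
241--260.

\bibitem{Qiu} Z. Qiu. Upper and lower bounds for the critical point of the
three-dimensional Ising model. arXiv:2611.31872.

\bibitem{Sellke} T. Sellke. On the asymptotic distribution of the size of a
stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.

\bibitem{Wang} J. Wang, Z. Zhou, W. Zhang, T. M. Garoni and Y. Deng. Bond and site
percolation in three dimensions. \emph{Phys. Rev. E} 87 (2013), 052107.

\bibitem{Watson} G. N. Watson. Three triple integrals. \emph{Quart. J. Math.} 10
(1939), 266--276.

\bibitem{Weitz} D. Weitz. Counting independent sets up to the tree threshold.
\emph{Proc. 38th ACM Symposium on Theory of Computing} (2006), 140--149.

\bibitem{Wierman} J. C. Wierman. Bond percolation on honeycomb and triangular
lattices. \emph{Adv. Appl. Probab.} 13 (1981), 298--313.

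\bibitem{YW} G. Yu and J. C. Wierman. An upper bound for the bond percolation
threshold of the cubic lattice by a growth process approach.
\emph{J. Appl. Probab.} 58 (2021).

\end{thebibliography}

\end{document}
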